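\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}

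\begin{document}

\title[Integrability of open spin chains]{Complete integrability of classical spin chains with reflecting boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the independent Hamiltonians produced by the classical reflection equation with spectral parameter, for every simple Lie algebra, every nondegenerate skew $r$-matrix and all boundary conditions. On a symplectic leaf of dimension $2n$ their number is $n-\delta/2$, where $\delta$ is the rank of an explicit skew form that involves only the asymptotics in the spectral parameter. We deduce that all open elliptic chains are completely integrable, and that so are the open XXZ and XXX chains of every Lie type under a nondegeneracy condition on the boundaries. When the monodromy is semisimple, we linearize the flows of these systems on extensions of Prym varieties.
\end{abstract}
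\maketitle

\section{Introduction}

Sklyanin's theory of reflecting boundaries \cite{Sk} attaches a family of commuting Hamiltonians to an $r$-matrix with spectral parameter and two solutions of the reflection equation. Schrader \cite{S1} identified the Poisson geometry behind its classical version. The boundary conditions are involutions $\sigma_1,\sigma_2$ of a loop group, the phase spaces are symplectic leaves in its quotient by the fixed subgroup of $\sigma_1$, and the Hamiltonians are the spectral invariants of $T=g\sigma_1g^{-1}\sigma_2$. Commutativity, however, is only half of Liouville integrability. On a leaf of dimension $2n$ one also needs $n$ of the Hamiltonians to be independent, and this fails already for the XXX chain with free ends.

In this paper we determine the number of independent Hamiltonians in general. The spectral parameter lives on a curve with a distinguished one-form. Its set of poles $D$ is empty, $\{0,\infty\}$ or $\{\infty\}$ according as $r$ is elliptic, trigonometric or rational. The $r$-matrix and the involutions $g\sigma_1g^{-1}$, $\sigma_2$ define three Lagrangian subspaces in the Laurent series at $D$, and hence a skew form, whose rank $\delta$ we call the {\em defect}. Our main result, Theorem \ref{index}, states that on every symplectic leaf
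$$
\text{number of independent Hamiltonians}=n-\delta/2 .
$$
Nothing is assumed about the spins, the inhomogeneities or the spectral curve, and the boundaries may themselves be dynamical. We then prove that $\delta=0$, so that the system is completely integrable, for
\begin{enumerate}
\item every leaf, if $r$ is elliptic (Corollary \ref{elliptic});
\item every open XXZ chain of any affine type whose reflection matrices are regular and invertible at $0,\infty$ in the principal gradation (Corollary \ref{xxz});
\item every open XXX chain of any type whose reflection matrices have invertible limits at $\infty$ with regular product (Corollary \ref{xxx});
\item generic open chains for an arbitrary $r$-matrix, if $\sigma_1\sigma_2$ is regular (Proposition \ref{generic}).
\end{enumerate}
For all other boundary conditions the number of missing Hamiltonians is bounded independently of the chain, and in particular of its length. If the product in (3) is semisimple but not regular, we compute this number and supply the missing integrals. Finally, for the standard $r$-matrices and semisimple $T$, we show that complete integrability implies algebraic integrability (Theorem \ref{prym}).

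\bigskip

The closest earlier result is \cite{S2}, where independence is proved for the $sl_2$ XXZ chain with diagonal boundary conditions and generic parameters, and the flows are linearized on a hyperelliptic Jacobian. Reshetikhin and Schrader \cite{RS} proved superintegrability for finite dimensional symmetric spaces and left the loop group case as a conjecture. For periodic chains and arbitrary groups there are the theorems of Hurtubise and Markman \cite{HM} in the elliptic case and of Elliott and Pestun \cite{EP} in the rational case; for trigonometric systems see \cite{FM}, \cite{Wi}. We know of no previous completeness theorem for open chains of general type.

\bigskip

The usual route to such theorems goes through the spectral curve and requires the monodromy to be regular at every point. For open chains this typically fails at the fixed points of the reflection. We instead write the symplectic form on a level set as a sum of residues, in the spirit of Krichever and Phong \cite{KP}, and show that each residue outside $D$ vanishes. The idea of proving isotropy by passing to a triangular form is borrowed from the work of Laumon \cite{La} and Ginzburg \cite{Gi} on the global nilpotent cone. The form attached to three Lagrangian subspaces goes back to Wall \cite{Wa}.

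\bigskip

Here is an outline. Section 2 fixes our conventions on $r$-matrices and loop groups, and section 3 introduces the phase spaces, the Hamiltonians and the defect. Section 4 contains the local lemma from which we deduce the main theorem in section 5. In section 6 we linearize the flows. In section 7 we reduce the defect to a finite dimensional quantity, and in section 8 we evaluate it for the XXZ and XXX chains.

\section{Classical $r$-matrices and rational loop groups.}

Let $C$ be a smooth projective complex curve with function field $F$, let $\omega$ be a rational one-form on $C$ without zeros, and let $D$ be its set of poles. Let $\fL$ be a Lie algebra over $F$ which is a form of a complex simple Lie algebra $\g$, and write $(\ ,\ )$ for its Killing form. We denote by $\fL_x$ the completion at $x\in C$, by $\bA$ the adeles of $F$, and by $\fD=\fL\otimes_F\bA$ the restricted product of the $\fL_x$. It carries the invariant pairing
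$$
\la\xi,\eta\ra=\sum_{x\in C}\Res_x(\xi,\eta)\,\omega ,
$$
for which $\fL\subset\fD$ is its own annihilator. We put $\fD_D=\prod_{x\in D}\fL_x$. A {\em lattice} in a vector space over a field of Laurent series is the span of a basis over the ring of power series.

\begin{defn}
An {\em $r$-matrix} is the projection $r:\fD\to\fL$ along an isotropic complementary Lie subalgebra of the form
$$
\fW=\fW_D\times\prod_{x\notin D}\fW_x .
$$
Here the $\fW_x$ are the completed stalks of a vector bundle on $C\setminus D$ with generic fibre $\fL$, and $\fW_D\subset\fD_D$ lies between two lattices.
\end{defn}

The integral kernel $r(z,w)$ of this operator is a skew solution of the classical Yang-Baxter equation. Up to equivalence, all nondegenerate skew solutions \cite{BD} arise in this way; see \cite{BG}, \cite{Ab}. The basic examples are the following.

\bigskip

{\em Rational.} Here $\fL=\g(z)$, $\omega=dz$, $\fW_x=\g[[z-x]]$ and $\fW_D=z^{-1}\g[[z^{-1}]]$. This gives Yang's $r$-matrix.

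{\em Trigonometric.} Let $\rho$ be an automorphism of $\g$ of order $m$, with fixed subalgebra $\g_0$. Take $F=\bC(z^m)$, $\omega=dz/z$ and
$$
\fL=\{a\in\g(z)\ |\ a(e^{2\pi i/m}z)=\rho\, a(z)\}.
$$
Then $\fW$ consists of the adeles that are regular everywhere and whose values at $0,\infty$ lie in a given Lagrangian subalgebra $\fw\subset\g_0\oplus\g_0$ complementary to the diagonal. If $\rho$ is a Coxeter automorphism, possibly outer, then $\g_0$ is abelian. Taking the antidiagonal for $\fw$, we get the standard $r$-matrix of an arbitrary affine Lie algebra in the principal gradation. For $sl_2$ this is the $r$-matrix of \cite[Section 8]{S1}.

{\em Elliptic.} Here $C$ is an elliptic curve and $D$ is empty. The traceless endomorphisms of a stable bundle of coprime rank and degree give Belavin's $r$-matrix.

\bigskip

Let $G$ be the identity component of $\Aut(\fL)$, an algebraic group over $F$. We identify tangent vectors to the loop group $G(F)$ with elements of $\fL$ by right translation, and represent covectors by adeles. Under the Sklyanin bracket, the Hamiltonian vector of a covector $\xi$ at $g$ is
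\begin{equation}\label{sklyanin}
r(\xi)-g\,r(g^{-1}\xi)\ \in\ \fL\cap(\fW+g\fW).
\end{equation}
Let $\cW_D$ be the group generated by $\exp(\ad\fW_D)$. By a {\em chain} we mean a symplectic leaf of $G(F)$ whose elements, expanded at $D$, lie in $\cW_D$. In the rational example this says that $g(\infty)=1$. In the trigonometric one it says that $g$ is regular at $D$ and $(g(0),g(\infty))$ lies in the connected group with Lie algebra $\fw$. The condition is closed under products, and it holds for the monodromy matrices $L_1(z)\cdots L_N(z)$ of the usual spin chains.

\section{Reflections and their Hamiltonians.}

Fix an involution $\iota$ of $C$ with $\iota^*\omega=-\omega$. A {\em reflection} is an involutive automorphism $s$ of the complex Lie algebra $\fL$ such that $s(fa)=\iota^*(f)s(a)$ for $f\in F$. It extends to $\fD$, where
\begin{equation}\label{anti}
\la s\xi,\eta\ra=-\la\xi,s\eta\ra .
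\end{equation}
In particular the fixed subalgebra $\fD^s$ is isotropic. By (\ref{anti}), the tensor $(\sigma\otimes\sigma)r+r-(\sigma\otimes1+1\otimes\sigma)r$ is the kernel of $(1-\sigma)r(1+\sigma)$. So the {\em classical reflection equation} of \cite{S1} for a reflection $\sigma$ reads
\begin{equation}\label{CRE}
r(\fD^\sigma)\subset\fL^\sigma .
\end{equation}

It is convenient to treat the two boundaries symmetrically and work with the space of all pairs of reflections $(s_1,s_2)$. A tangent vector has the form $\dot s_i=[\ad a_i,s_i]$, with $a_i\in\fL$ determined modulo $\fL^{s_i}$. A covector is represented by an element $\xi=(\xi_1,\xi_2)$ of $\fD^{s_1}\times\fD^{s_2}$. The pairing and the Hamiltonian vector of $\xi$ are
\begin{equation}\label{bracket}
\xi(a_1,a_2)=\la\xi_1,a_1\ra-\la\xi_2,a_2\ra,\qquad v_\xi=(r\xi_1,r\xi_2).
\end{equation}
On each factor this is, up to sign, the Evens-Lu bracket \cite{EL} of the Lagrangian subalgebras $\fD^s$. In matrix elements it is Sklyanin's reflection bracket, and its zeros are the solutions of (\ref{CRE}). Since $r\xi_i$ acts on $s_i$ in the same way as $r\xi_i-\xi_i\in\fW$, the poles of $s_i$ stay bounded by a fixed divisor along a symplectic leaf.

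\begin{defn}
A {\em phase space} is a finite dimensional irreducible algebraic variety $\Sigma$ of pairs of reflections to which all the vectors $v_\xi$ are tangent. Its {\em rank} is the dimension of their span at a general point.
\end{defn}

The Zariski closure of any symplectic leaf is a phase space. The first assertion of the next proposition is the construction of \cite{S1}.

\begin{prop}\label{open}
Let $\sigma_1,\sigma_2$ solve (\ref{CRE}). Then the map $g\mapsto(g\sigma_1g^{-1},\sigma_2)$ is Poisson. Suppose that $g$ lies in a chain $M$, that the set $S=\{x\notin D\ |\ g\fW_x\neq\fW_x\}$ is disjoint from $\iota S$, and that $\sigma_1\fW_{\iota x}=\fW_x$ for $x\in S$. Then near $g$ the map is an isomorphism of $M$ onto an open subset of a symplectic leaf.
\end{prop}
\begin{proof}
Put $s_1=g\sigma_1g^{-1}$. If $\xi\in\fD^{s_1}$, then $g\,r(g^{-1}\xi)\in\fL^{s_1}$ by (\ref{CRE}), so (\ref{sklyanin}) is carried to (\ref{bracket}). It remains to see that the map is an immersion on $M$. Let $a\in\fL\cap(\fW+g\fW)$ be fixed by $s_1$. Outside $S$ we have $\fW=g\fW$, while at $x\in S$ we have $a\in s_1g\fW_{\iota x}=g\fW_x$. Hence $a\in\fL\cap g\fW=0$.
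\end{proof}

The closure of the image of a chain is a phase space, which we call an {\em open chain} with boundaries $\sigma_1,\sigma_2$. For inhomogeneities in general position, the proposition transfers our results from the open chain to $M$ itself.

\bigskip

The {\em monodromy} is the $F$-linear automorphism $T=s_1s_2$ of $\fL$. If $\sigma_1=\Ad(K_-)\theta$ and $\sigma_2=\theta\Ad(K_+)$ for a reflection $\theta$, then on an open chain $T=\Ad(gK_-\theta(g)^{-1}K_+)$ is the double row monodromy. The {\em reflection Hamiltonians} are the functions
\begin{equation}\label{ham}
H=\Res_x f\chi(T)\,\omega
\end{equation}
and their linear combinations. Here $x\in C$, $f$ is a Laurent series at $x$, and $\chi$ is a regular function on $\Aut(\fL)$ invariant under conjugation by $G$. The transfer matrix in any representation is algebraic over these functions. We call them {\em complete} on a phase space of rank $2n$ if their Hamiltonian vectors span $n$ dimensions at a general point.

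Let $\gamma_\chi\in\fL$ be the gradient of $\chi$ at $T$, so that $\dot\chi=(\gamma_\chi,y)$ when $\dot T=\ad(y)T$. By invariance, $T\gamma_\chi=\gamma_\chi$.

\begin{prop}\label{lax}
Let $c$ be the adele equal to $f\gamma_\chi$ at $x$ and to zero elsewhere, and put $\zeta=c+s_1c$. Then the differential of (\ref{ham}) is $(\zeta,\zeta)$. Its flow is $\dot s_i=[\ad r(\zeta),s_i]$, and so the reflection Hamiltonians commute.
\end{prop}
\begin{proof}
Since $Tc=c$, we have $s_1c=s_2c$, and $\zeta$ is fixed by both reflections. For a tangent vector $(a_1,a_2)$ we have $y=(1-s_1)a_1+(s_1-T)a_2$. By (\ref{anti}), $\dot H=\la c,y\ra=\la\zeta,a_1\ra-\la\zeta,a_2\ra$.
\end{proof}

Call a covector $\xi=(\xi_1,\xi_2)$ {\em matched} if $\xi_1-\xi_2\in\fW$. On matched covectors we define
\begin{equation}\label{form}
b(\xi,\xi')=\la\xi_1,\xi_2'\ra .
\end{equation}
This form is skew, as one sees by expanding $\la\xi_1-\xi_2,\xi_1'-\xi_2'\ra=0$.

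\begin{defn}
The {\em defect} $\delta$ of a phase space is the rank, at its generic point, of the restriction of $b$ to the matched covectors supported on $D$.
\end{defn}

Thus $\delta$ depends only on $\fW_D$ and on the expansions of $s_1,s_2$ at $D$.

\section{Isospectral deformations of lattices.}

Let $K$ be an algebraically closed field of characteristic zero, put $\cO=K[[t]]$, and let $\partial,\partial'$ be derivations of $K((t))$ preserving $\cO$. Let $V$ be a finite dimensional vector space over $K((t))$. A {\em connection} is an additive map $\nabla:V\to V$ with $\nabla(fv)=\partial(f)v+f\nabla v$. Primed symbols will denote the corresponding objects for $\partial'$, and all hypotheses and constructions apply to both derivations. Each basis of $V$ has a {\em trivial connection}, which kills the basis vectors.

\begin{lem}\label{local}
Let $T\in GL(V)$ have eigenvalues that lie in $K((t))$ and are killed by $\partial,\partial'$, and let $\nabla$ be a connection commuting with $T$. For $i\in\mathbb Z$, let $\Lambda_i$ be a lattice and $\nabla+A_i$ a connection preserving $\Lambda_{i-1}$ and $\Lambda_i$, with $\Lambda_{i+m}=T\Lambda_i$ and $A_{i+m}=TA_iT^{-1}$. Then
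$$
\beta=\sum_{i=1}^m\tr\left(A_iA'_{i+1}-A'_iA_{i+1}\right)\ \in\ \cO .
$$
\end{lem}
\begin{proof}
We use two moves.

(a) Replace $\nabla$ by another connection commuting with $T$. This adds to all $A_i$ the same endomorphism $c$ commuting with $T$, and changes $\beta$ by $\tr c(A'_{m+1}-A'_1)=0$.

(b) Add to $A_i$ an element $\eta\in\End\Lambda_{i-1}\cap\End\Lambda_i$, and modify the $A_{i+km}$ accordingly. This changes $\beta$ by
$$
\tr\eta(A'_{i+1}-A'_i)+\tr\eta(A'_i-A'_{i-1}),
$$
which lies in $\cO$ because the first product preserves $\Lambda_i$ and the second preserves $\Lambda_{i-1}$.

By (a) we may take $\nabla,\nabla'$ to be the trivial connections of a Jordan basis for $T$. They then preserve a complete $T$-stable flag $V_1\subset V_2\subset\cdots$.

Next we reduce to the case in which consecutive lattices are equal or {\em adjacent}, meaning that one has codimension one in the other. Suppose that the lattices are not all equal. Then some connection preserves two lattices $\Lambda\not\subset\tilde\Lambda$. The ideal $\{f\in\cO\ |\ f\Lambda\subset\tilde\Lambda\}$ is $\partial$-stable and equals $t^k\cO$ with $k>0$. Hence $\partial t\in t\cO$, and the trivial connection of any basis $(v_j)$ preserves all the lattices $\bigoplus t^{k_j}\cO v_j$. By the elementary divisor theorem, $\Lambda_{i-1}$ and $\Lambda_i$ have this form in a common basis. By (b) we may take $\nabla+A_i$ to be its trivial connection. Now join $\Lambda_{i-1}$ to $\Lambda_i$ by a sequence of adjacent lattices of the same form, using $A_i,A_i'$ for every step. The new terms of $\beta$ are $\tr(A_iA_i'-A_i'A_i)=0$.

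Let $\tilde\Lambda\subset\Lambda$ be adjacent, and choose a basis of $\Lambda$ with $v_j\in V_j$. Let $v_k$ be the first basis vector not in $\tilde\Lambda$. After subtracting multiples of $v_k$ from the later ones, $\tilde\Lambda$ has the basis obtained by replacing $v_k$ with $tv_k$. The trivial connection of $(v_j)$ therefore preserves both lattices and the flag. For two equal lattices any basis with $v_j\in V_j$ will do. So by (b) we may assume that all $A_i,A'_i$ are upper triangular.

Now $\beta$ depends only on their diagonal parts $d_i,d_i'$. Since $d_{m+1}=d_1$, it does not change if we replace $d_i$ by $d_i-d_1$ and $d_i'$ by $d_i'-d_1'$. These have entries in $\cO$, because the entries of $d_{i+1}-d_i$ are the eigenvalues of $A_{i+1}-A_i\in\End\Lambda_i$.
\end{proof}

\section{Counting the Hamiltonians.}

\begin{thm}\label{index}
Let $\Sigma$ be a phase space of rank $2n$ and defect $\delta$. At a general point of $\Sigma$, the vector fields of the reflection Hamiltonians span a space of dimension $n-\delta/2$. In particular, they are complete if and only if $\delta=0$.
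\end{thm}
\begin{proof}
We work at the generic point. Extend scalars to an algebraic closure $K$ of $\bC(\Sigma)$, without changing notation. Covectors supported at the new points of $C$ give no new Hamiltonian vectors, since by skew-symmetry $v_\xi$ depends only on the restriction of $\xi$ to $\Sigma$. A tangent vector is now a derivation $\partial$ of $K$. It acts on $F$, $\fL$ and $\fD$ through the scalars, preserving the local rings of $C$ and the lattices $\fW_x$, and $\dot s_i=[\partial,s_i]$.

The vectors $v_\xi$ form a space of dimension $2n$ with symplectic form $\Omega(v_\xi,v)=\xi(v)$. Let $\cH$ be the subspace spanned by the vectors of the reflection Hamiltonians. Then $\cH^\perp$ consists of the $v_\xi$ that kill every $\chi(T)$, and $\cH\subset\cH^\perp$ by Proposition \ref{lax}. The rank of $\Omega$ on $\cH^\perp$ is therefore $2n-2\dim\cH$. We must show that it equals $\delta$.

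\medskip

{\em Step 1: the space $\cH^\perp$.} Let $E\subset K$ be the algebraically closed subfield killed by $\cH^\perp$. The characteristic polynomial of $T$ has coefficients in $E(C)$. Let $X\to C$ be the cover, defined over $E$, which corresponds to its splitting field. Every $\partial\in\cH^\perp$ acts on $K(X)$, preserves the local rings of $X$, and kills the eigenvalues of $T$.

The trivial connection of a Jordan basis commutes with $T$. So the linear equation $[\partial,T]=[A,T]$ has a solution over $K(X)$, and hence a solution $A\in\End\fL$. The operator $[\partial,T]T^{-1}$ is a derivation of $\fL$, and the orthogonal projection $\End\fL\to\ad\fL$ commutes with automorphisms. We may therefore take $A\in\ad\fL$. Put $\nabla_0=\partial-A$ and $\nabla=\frac12(\nabla_0+s_2\nabla_0s_2)$. Since $s_2Ts_2=T^{-1}$, the connection $\nabla$ commutes with $T$ and $s_2$, and so with $s_1$. It is a derivation of the bracket, so
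$$
\nabla=\partial-\ad a\quad\text{for some } a\in\fL .
$$
Thus $\partial$ is the tangent vector $(a,a)$. Writing also $\partial=v_\xi$, we have $r\xi_i-a\in\fL^{s_i}$. Subtracting this element from $\xi_i$, we achieve $r\xi_1=r\xi_2=a$, which says that $\xi$ is matched. Conversely, if $\xi$ is matched then $v_\xi$ acts on $T$ by conjugation. Hence
$$
\cH^\perp=\{v_\xi\ |\ \xi\text{ is matched}\}.
$$

{\em Step 2: the symplectic form.} For matched $\xi,\xi'$, the isotropy of $\fW$ and $\fD^{s_2}$ gives
$$
\Omega(v_\xi,v_{\xi'})=\la\xi_1-\xi_2,r\xi_2'\ra=\la\xi_1-\xi_2,\xi_2'\ra=b(\xi,\xi').
$$
A matched covector is the sum of its part on $D$ and its part off $D$. Both parts are matched, and the two kinds are orthogonal for $b$. It remains to show that $b(\xi,\xi')=0$ if $\xi,\xi'$ vanish on $D$.

\medskip

{\em Step 3: the residues off $D$.} Let $\partial=v_\xi$, $a=r\xi_1=r\xi_2$ and $\nabla=\partial-\ad a$. The connection
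\begin{equation}\label{conn}
\nabla+\ad\xi_i=\partial+\ad(\xi_i-a),\qquad \xi_i-a\in\fW,
\end{equation}
commutes with $s_i$ by the first expression, and preserves every $\fW_x$ by the second. So at $x\notin D$ it preserves both $\fW_x$ and $s_i\fW_{\iota x}$. Apply Lemma \ref{local} at a point of $X$ over $x$, with $m=2$ and
$$
(\Lambda_0,\Lambda_1,\Lambda_2)=(s_2\fW_{\iota x},\ \fW_x,\ s_1\fW_{\iota x}),\qquad A_1=\ad\xi_2,\quad A_2=\ad\xi_1 .
$$
Since $T\xi_2=s_1\xi_2$, we find that
$$
\beta=(\xi_2,\xi_1')-(\xi_2',\xi_1)+(\xi_1,s_1\xi_2')-(\xi_1',s_1\xi_2)
$$
is regular at $x$. Hence $\beta\omega$ has no residue there. By (\ref{anti}) and the skew-symmetry of $b$, each of the four terms contributes $-b(\xi,\xi')$ to the sum of all residues. Therefore $b(\xi,\xi')=0$.
\end{proof}

\begin{cor}\label{elliptic}
If $r$ is elliptic, the reflection Hamiltonians are complete on every symplectic leaf.
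\end{cor}

When $D$ is not empty the defect may be positive, but it cannot grow with the chain.

\begin{prop}\label{bounded}
There is a constant, depending only on $r,\sigma_1,\sigma_2$, which bounds the defect of every open chain with boundaries $\sigma_1,\sigma_2$.
\end{prop}
\begin{proof}
The lattice $\Lambda\subset\fD_D$ generated by $\fW_D$ is preserved by $\ad\fW_D$ and by $\cW_D$. So the relative position of $\Lambda$ and $s_i\Lambda$ is that of $\Lambda$ and $\sigma_i\Lambda$. For covectors supported on $D$ we can repeat Step 3 with $\Lambda$ in place of $\fW$. The poles of $\omega$ are at most double, so $b(\xi,\xi')=0$ as soon as $\beta$ vanishes to second order on $D$.

Follow the proof of Lemma \ref{local}, choosing the bases independently of $\xi$. The degree of $X\to C$ is at most $(\dim\g)!$, so the number of inserted lattices is bounded. The elements $\eta$ used in the moves (b) and the entries of $d_i-d_1$ depend $K$-linearly on $\xi$. They lie in a bounded number of free $\cO$-modules of bounded rank. On a subspace of bounded codimension they are thus all divisible, in these modules, by the square of a local coordinate of $C$. For $\xi,\xi'$ in this subspace the same is true of $\beta$. Hence $b$ has an isotropic subspace of bounded codimension.
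\end{proof}

Recall that an automorphism of a simple Lie algebra is {\em regular} if its fixed subalgebra has the least dimension possible in its component of the automorphism group. The next result applies to any Poisson family of chains in which the sites can degenerate to the identity matrix.

\begin{prop}\label{generic}
Let $\sigma_1,\sigma_2$ solve (\ref{CRE}), and suppose that $\sigma_1\sigma_2\in\Aut(\fL)$ is regular. Let $M\subset G(F)$ be an irreducible Poisson subvariety containing $1$, whose elements preserve $\fW_D$ and have Laurent coefficients at $D$ that are regular functions on $M$. Then the reflection Hamiltonians are complete on the image of $M$.
\end{prop}
\begin{proof}
All covectors in this proof are supported on $D$. Call a covector {\em trivial} if it has the form $(c+w_1,c+w_2)$, where $c$ is fixed by both reflections and $w_i\in\fW_D$ is fixed by $s_i$. Trivial covectors are matched and lie in the kernel of $b$. At $g=1$ every matched covector is trivial: by (\ref{CRE}) we can take for $c$ the expansion of $r\xi_1=r\xi_2$.

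We may assume $\dim M>0$. Choose a discrete valuation ring $R$ of $\bC(M)$ centred at $1$, with uniformizer $\epsilon$. Modulo trivial covectors, we can replace $\xi_i$ by $\frac12(1+s_i)$ applied to a finite truncation of $\xi_i$. The matching condition is then a finite linear system over $\bC(M)$. So it suffices to consider matched covectors with coefficients in $R$.

Every trivial covector modulo $\epsilon$ lifts to a trivial covector over $R$. For $w_1$ and $w_2$ this holds because $g$ preserves $\fW_D$. As for $c$, regularity implies that the rank of $1-T$ does not drop modulo $\epsilon$. By Cramer's rule $c$ lifts to the kernel of $1-T$, and we apply $\frac12(1+s_2)$ to the lift. Consequently every matched covector over $R$ is a trivial one plus $\epsilon$ times a matched one. Iterating, we see that $b$ takes values in $\bigcap_k\epsilon^kR=0$.
\end{proof}

\section{Factorization dynamics and Prym varieties.}

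In this section $r$ is Yang's $r$-matrix, the standard trigonometric one, or Belavin's. We shall integrate the flows by the factorization method of \cite{RSTS}, which was adapted to reflection Hamiltonians in \cite[Section 6]{S1}.

Let $\cW\subset G(\bA)$ be the product of $\cW_D$ and the stabilizers of the lattices $\fW_x$. The double cosets $G(F)\backslash G(\bA)/\cW$ classify principal bundles with a level structure at $D$. The decomposition $\fD=\fL\oplus\fW$ says that the bundle given by the identity has no infinitesimal deformations or automorphisms. Hence $\Gamma=G(F)\cap\cW$ is finite. Moreover, for an algebraic family of bundles given by elements $c\in G(\bA)$, the factorization
\begin{equation}\label{factor}
c=gw,\qquad g\in G(F),\quad w\in\cW,
\end{equation}
exists on a Zariski open set of parameters, and $g\Gamma$ depends algebraically on them. Conjugation by $\Gamma$ preserves the bracket and the Hamiltonians.

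\bigskip

Let $\Sigma$ be a phase space whose rank equals its dimension, and suppose that $T$ is semisimple at its generic point. Let $Y$ be a component of a general level set of the reflection Hamiltonians; we shrink it to a dense open subset when necessary. For $y\in Y$, let $Z_y$ be the identity component of the centre of the centralizer of $T(y)$ in $G$. This is a torus, and by Luna's slice theorem its Lie algebra is spanned by the gradients $\gamma_\chi$.

The elements $T(y)$ are semisimple with the same invariants, so they are conjugate over $\bar F$. The resulting isomorphisms between the $Z_y$ do not depend on the conjugating element. They are therefore defined over $F$, and they respect the gradients and the semilinear involution induced by $s_1$ or, equivalently, by $s_2$. In this way all the $Z_y$ descend to a single torus $Z$ over the function field of $C/\iota$. Choose a cover $X\to C$ which splits $Z$ and is Galois over $C/\iota$, with group $\Pi$. Let $Q$ be the cocharacter lattice of $Z$. The {\em Prym variety} of $Y$, in the sense of \cite{Do}, is the identity component of $(Q\otimes\Jac X)^\Pi$.

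\begin{thm}\label{prym}
Suppose in addition that $\delta=0$. Then the image $\bar Y$ of $Y$ modulo $\Gamma$ is birational to a connected commutative algebraic group, on which the vector fields of the reflection Hamiltonians are translation invariant. The maximal abelian variety quotient of this group is isogenous to the Prym variety of $Y$.
\end{thm}
\begin{proof}
The norm from $X$ to $C/\iota$ sends an element of $Q\otimes\bA_X^\times$, where $\bA_X^\times$ denotes the ideles of $X$, to an element $c_y\in Z_y(\bA)$ commuting with $s_1(y)$ and $s_2(y)$. The projectors onto the weight spaces of $Z_y$ in $\fL\otimes_F\bC(X)$ are polynomials in the $\ad\gamma_\chi$, with coefficients independent of $y$. So their poles are bounded by a fixed divisor. Hence there is a $\Pi$-stable modulus $\mathfrak m$ on $X$ such that $c_y\in\cW$ for all $y$ whenever the ideles are units congruent to $1$ modulo $\mathfrak m$. Let $\Jac_{\mathfrak m}X$ be the generalized Jacobian \cite{Se}, the group of idele classes of degree zero modulo such units, and put $J=Q\otimes\Jac_{\mathfrak m}X$.

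Given $j\in J$, choose a representative, factor $c_y=gw$ as in (\ref{factor}), and set
$$
j\cdot y=(g^{-1}s_1g,\ g^{-1}s_2g)=(ws_1w^{-1},\ ws_2w^{-1})\mod\Gamma .
$$
A change of representative by a principal idele multiplies $g$ on the left by an element commuting with $s_1,s_2$. A change by a unit affects only $w$. So $j\cdot y$ is well defined. It is a rational function of $(j,y)$, because the bundles given by $c_y$ form an algebraic family which is trivial at $j=0$. For a second element $j'$ we have $c'_{j\cdot y}=g^{-1}c'_yg$. If this equals $g'w'$, then $c_y'c_y=(gg')(w'w)$. Thus $j'\cdot(j\cdot y)=(j+j')\cdot y$.

The differential of the norm maps onto the adelic points $\zeta$ of $\mathrm{Lie}\,Z$. Modulo those lying in $\fW$, these are finite sums of the elements of Proposition \ref{lax}, with $f$ and $\chi$ independent of $y$. By (\ref{factor}), $\zeta$ acts by the vector $-(r\zeta,r\zeta)$. So the one-parameter subgroups of $J$ act precisely by the flows of the reflection Hamiltonians. In particular the connected group $J$ acts rationally on $\bar Y$. By Theorem \ref{index} it has a dense orbit. By Weil's regularization theorem \cite{We}, $\bar Y$ is birational to $J/J_y$, where $J_y$ is the stabilizer of a general point. This proves the first assertion.

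The action is defined through the norm, so $J_y$ contains $\pi j-j$ for all $\pi\in\Pi$. The abelian part of $J/J_y$ is thus a quotient of the coinvariants of $Q\otimes\Jac X$, which $N=\sum_\pi\pi$ maps isogenously onto the Prym variety. It remains to see that $N(J_y)\subset Q\otimes\Jac X$ is finite. The lattices generated by $\fW$ define a vector bundle on $X$. Each weight $\alpha$ of $Z$ cuts out a subbundle $V_\alpha(y)$, whose isomorphism class depends only on $y$ modulo $\Gamma$. Since $g\fW=c_y\fW$, the bundle $V_\alpha(j\cdot y)$ is the twist of $V_\alpha(y)$ by the line bundle $\alpha(Nj)$. Taking determinants, we see that $\alpha(Nj)$ is killed by the rank of $V_\alpha$ if $j\in J_y$. The weights generate the dual lattice of $Q$, so $N(J_y)$ is finite.
\end{proof}

\section{Reduction to a finite dimensional double.}

We now take $r$ to be one of the rational or trigonometric examples of section 2, with $\iota z=-z$ or $\iota z=z^{-1}$ respectively. Let $t=z^{\pm1}$ be the local coordinate at a point of $D$, and let $\nu$ be the order of the pole of $\omega$. Thus $\nu=2$ in the rational case and $\nu=1$ in the trigonometric one. Let $\fN\subset\fD_D$ consist of the series without poles. Its annihilator $\fN^\perp$ consists of those divisible by $t^\nu$, and $\fN^\perp\subset\fW_D\subset\fN$. The quotient $\fd=\fN/\fN^\perp$ is a finite dimensional Drinfeld double, namely $\g[t]/t^2$ or $\g_0\oplus\g_0$. We write $\fw$ for the image of $\fW_D$ in $\fd$.

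A reflection has the form $(sa)(z)=A(z)a(\iota z)$ with $A(z)\in\Aut(\g)$. We call it {\em finite at $D$} if $A$ has no pole there. It then preserves $\fN$ and acts on $\fd$. If $\sigma_1,\sigma_2$ are finite at $D$, so are $s_1,s_2$ on every open chain.

\begin{thm}\label{finite}
Let $\Sigma$ be a phase space on which $s_1,s_2$ are finite at $D$. In the rational case, assume that $T(\infty)$ is semisimple or regular. Then the defect of $\Sigma$ is the generic rank of the form $\la\eta_1,\eta_2'\ra$ on the finite dimensional space
\begin{equation}\label{small}
\{(\eta_1,\eta_2)\in\fd^{s_1}\times\fd^{s_2}\ |\ \eta_1-\eta_2\in\fw\}.
\end{equation}
\end{thm}

We need a refinement of Lemma \ref{local} for a single lattice. The last step of its proof is the classical argument for the isotropy of orbital varieties; compare \cite[Section 3.3]{CG}.

\begin{lem}\label{tame}
Let $\partial,\partial'$ be derivations of $K$, acting coefficientwise on $K((t))$. Let $T$ be an automorphism of a lattice $\Lambda$ whose characteristic polynomial is killed by $\partial,\partial'$. Suppose that $\nu=1$, or that $\nu=2$ and $T$ is semisimple modulo $t$.
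\begin{enumerate}
\item Some connection preserving $\Lambda$ commutes with $T$ modulo $t^\nu$.
\item If $\nabla+A$ and $\nabla'+A'$ are such connections, where $\nabla,\nabla'$ commute with $T$, then $\tr(ATA'T^{-1}-A'TAT^{-1})\in t^\nu\cO$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\nu=1$, put $\phi=T$. If $\nu=2$, use Hensel's lemma to decompose $\Lambda$ according to the eigenvalues $\lambda$ of $T$ modulo $t$. The projectors are polynomials in $T$ whose coefficients are killed by $\partial,\partial'$, so they commute with $\nabla,\nabla'$. In (2) we have $[T,A]\in t^2\End\Lambda$, so the off-diagonal blocks of $A,A'$ are divisible by $t^2$ and may be dropped. We may thus assume that there is one block, and write $T=\lambda+t\phi$ with $\phi\in\End\Lambda$. In both cases the eigenvalues of $\phi$ are killed by $\partial,\partial'$. For (1), take the trivial connection of a lift of a Jordan basis for $\phi$ modulo $t$.

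In (2), the trace equals $t^{\nu-1}q(A,A')$, where $q$ is the skew form
$$
q(A,A')=\tr A\left(T^{-1}[\phi,A']+[\phi,A']T^{-1}\right).
$$
We know that $[\phi,A],[\phi,A']\in t\End\Lambda$. After adjoining a root of $t$ we may assume that the eigenvalues of $\phi$ lie in the ground field, and we must show that $q(A,A')$ lies in the maximal ideal. The centralizer of $\phi$ is in the kernel of $q$. Also, $q$ vanishes on the endomorphisms preserving a complete $\phi$-stable flag.

So we may take $\nabla$ to be the trivial connection of a Jordan basis for $\phi$, with flag $\mathcal F$. Let $\nabla_1$ be the trivial connection of a basis of $\Lambda$ adapted to $\mathcal F$. Then $\nabla+A=\nabla_1+B$, where $B\in\End\Lambda$ and $A-B$ preserves $\mathcal F$. From $q(A-B,A'-B')=0$ we get
$$
q(A,A')=q(A,B')+q(B,A')-q(B,B'),
$$
and the first two terms are divisible by $t$. Now reduce modulo the maximal ideal; we must show that $q(B,B')$ becomes zero. Note that $[\phi,B]$ and $[\phi,B']$ become strictly triangular for $\mathcal F$.

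Let $\nabla_2$ be the trivial connection of a Jordan basis for the reduction of $\phi$, with flag $\mathcal G$. Both $\nabla_2$ and $\nabla_1+B$ commute with $\phi$, so we may replace $B$ by $\nabla_2-\nabla_1$. Let $\nabla_3$ be the trivial connection of a basis adapted to both $\mathcal F$ and $\mathcal G$. Then $U=\nabla_3-\nabla_1$ preserves $\mathcal F$, and $B-U$ preserves $\mathcal G$. By triangularity for $\mathcal F$ we have $q(U,B')=q(B,U')=q(U,U')=0$. Hence $q(B,B')=q(B-U,B'-U')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We keep the notation of the proof of Theorem \ref{index}. Let $\xi$ be a matched covector supported on $D$. We first find $e\in\fN$ such that $u=\xi_2-e$ satisfies $(1-T)u\in\fN^\perp$.

If Lemma \ref{tame} applies to $\Lambda=\g[[t]]$, then the connection in its part (1) differs from $\nabla+\ad\xi_2$ by an element of $\End\Lambda$, in view of (\ref{conn}). We obtain $e$ by projecting this element orthogonally to $\ad\g[[t]]$ and, in the trigonometric case, averaging over $\mathbb Z/m$. If instead $T(\infty)$ is regular, the rank of $1-T$ does not drop modulo $t$. Since $(1-T)\xi_2=(1-s_1)(\xi_2-\xi_1)$ lies in $\fN$, it then lies in $(1-T)\fN$, and we can even arrange that $Tu=u$.

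Put $\zeta_i=\frac12(1+s_i)u$ and $\eta=\xi-\zeta$. Then $\zeta_1-\zeta_2\in\fN^\perp$, so $\zeta$ and $\eta$ are matched. Moreover $\eta_2=\frac12(1+s_2)e$ lies in $\fN$, and hence so does $\eta_1$. Decompose a second covector $\xi'$ in the same way. We have
$$
b(\eta,\zeta')=\la\eta_1,\zeta_2'-\zeta_1'\ra=0 .
$$
We claim that $b(\zeta,\zeta')=0$ too. In the regular case this is clear, since $\zeta_1=\zeta_2$. Otherwise, the connection $\nabla+\ad\zeta_2$ preserves $\Lambda$. It commutes with $T$ modulo $t^\nu$, because $(1-T)\zeta_2=(1-s_1)(\zeta_2-\zeta_1)$. Part (2) of Lemma \ref{tame} gives
$$
\la\zeta_2,T\zeta_2'\ra=\la\zeta_2',T\zeta_2\ra .
$$
With $w=\zeta_1-\zeta_2$, the left side is $\la\zeta_1-w,\zeta_1'-s_1w'\ra=-2b(\zeta,\zeta')$, and so the right side is $2b(\zeta,\zeta')$. This proves the claim.

Thus every matched covector on $D$ is congruent, modulo the kernel of $b$, to one with components in $\fN$. The latter map onto (\ref{small}), compatibly with the forms.
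\end{proof}

\section{Open XXZ and XXX chains of arbitrary type.}

\begin{cor}\label{xxz}
Let $r$ be a trigonometric $r$-matrix as in section 2 with $\g_0$ abelian, for instance the standard $r$-matrix of any affine type. Let $\sigma_1,\sigma_2$ be solutions of the classical reflection equation that are finite at $D$. Then the reflection Hamiltonians are complete on every open chain with these boundaries.
\end{cor}
\begin{proof}
The group $\cW_D$ acts trivially on the abelian Lie algebra $\fd$, so $s_i=\sigma_i$ on $\fd$. Let $(\eta_1,\eta_2)$ lie in (\ref{small}), and let $a\in\g_0$ be the common projection of $\eta_1,\eta_2$ to the diagonal along $\fw$. Lift $\eta_i$ to $\fN^{\sigma_i}$. The operator $r$ sends the lift to the constant function $a$. By (\ref{CRE}), $a$ is therefore fixed by both $\sigma_1$ and $\sigma_2$. Hence $\la\eta_1,\eta_2'\ra=\la\eta_1-a,\eta_2'-a'\ra$, which vanishes because $\fw$ is isotropic.
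\end{proof}

For $sl_2$, the hypothesis holds for the diagonal reflection matrices of \cite{S1}, and for the general reflection matrix with both off-diagonal entries nonzero. In every affine type it holds for the Chevalley involution, which is the loop analogue of the Cartan involution in \cite[Section 7]{S1}.

\bigskip

{\bf Remark. } The hypothesis on $\g_0$ is needed. Take $\rho=1$, let $\fw$ be the standard dual of $\g$, and let both boundaries be $a(z)\mapsto a(z^{-1})$. This is the classical limit of the chain with $U_q(\g)$ symmetry. The form on (\ref{small}) is then the Poisson tensor of the dual group, so $\delta$ is the dimension of the conjugacy class of $g(0)g(\infty)^{-1}$.

\bigskip

Now let $r$ be Yang's $r$-matrix, and consider an open chain whose boundaries are finite at $\infty$, with values $\theta_1,\theta_2\in\Aut(\g)$. The reflection $s_i$ is given by a series $(1+t\ad\mu_i+\cdots)\theta_i$. The condition $s_i^2=1$ implies that $\theta_i$ is an involution fixing $\mu_i$. Put $\h=\g^{\theta_1}\cap\g^{\theta_2}$, and define a function $\mu$ with values in $\h^*$ by $\mu(x)=(\mu_1-\mu_2,x)$.

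\begin{cor}\label{xxx}
If $\theta_1\theta_2$ is regular, the reflection Hamiltonians are complete. If $\theta_1\theta_2$ is semisimple, $\delta$ is the dimension of the coadjoint orbit through a general value of $\mu$. In that case the reflection Hamiltonians together with $\delta/2$ polynomials in $\mu$ form a complete commuting family.
\end{cor}
\begin{proof}
An element $x+ty\in\fd$ is fixed by $s_i$ if and only if $\theta_ix=x$ and $y+\theta_iy=[\mu_i,x]$. Since $\fw=t\g$, the space (\ref{small}) consists of pairs $(x+ty_1,x+ty_2)$ of this kind with $x\in\h$, and the form is
\begin{equation}\label{kks}
-(x,y_2')-(y_1,x')=-\tfrac12\,\mu([x,x']).
\end{equation}
Its rank is the dimension of the orbit through $\mu$. If $\theta_1\theta_2$ is regular, its fixed subalgebra is abelian and contains $\h$, so $\delta=0$.

If $\theta_1\theta_2$ is semisimple, then $\h$ is reductive. For $x\in\h$, regard $x$ as an adele supported at $\infty$. The differential of $-\frac12\mu(x)$ is then the matched covector with components $\frac12(1+s_i)x$, and its Hamiltonian vector is $(x,x)$. So $\mu$ commutes with the reflection Hamiltonians, and by (\ref{kks}) a multiple of it is a moment map for conjugation by $\h$. By \cite[Section 2]{PY}, for a reductive Lie algebra $\h$ there is a Poisson commutative subalgebra of $\bC[\h^*]$ whose restriction to each coadjoint orbit has transcendence degree half the dimension of the orbit. Choose $\delta/2$ of its elements that are independent on the orbit through a general value of $\mu$. Their differentials are independent modulo the kernel of (\ref{kks}). Hence their Hamiltonian vectors are independent modulo the $n-\delta/2$ vectors of Theorem \ref{index}.
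\end{proof}

For the $sl_2$ chain with $N$ sites and free ends we have $\h=sl_2$, and $\mu$ is proportional to the total spin. The corollary gives the familiar count: the transfer matrix contains $N-1$ independent Hamiltonians, and one component of the total spin completes them.

\bigskip

{\bf Remark. } For reflection matrices with poles at $D$, Theorem \ref{index} and Propositions \ref{bounded} and \ref{generic} still apply, but we have not found a closed formula for $\delta$. In the trigonometric case one would expect an answer in terms of the affine Weyl group.

\end{document}
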